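\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\EE}{\mathbb E}
\newcommand{\dr}{\deg_{\mathrm{red}}}
\newcommand{\db}{\deg_{\mathrm{blue}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Ramsey numbers of powers of paths and cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The $k$th power $G^k$ of a graph $G$ is obtained by joining every two vertices at distance at most $k$. We prove that for every $k\ge2$ and all large $n$, each of the Ramsey numbers $R(P_n^k,P_n^k)$ and $R(C_n^k,C_n^k)$ equals $(k+1)n$ plus a constant depending only on $k$ and on $n$ modulo $k+1$. These constants grow exponentially in $k$. For $k=2$ we evaluate all of them. In particular, for large $t$,
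\[R(C_{3t}^2,C_{3t}^2)=9t-2,\quad R(C_{3t+1}^2,C_{3t+1}^2)=9t+2,\quad R(C_{3t+2}^2,C_{3t+2}^2)=9t+7.\]

We also prove that every $n$-vertex graph $H$ of bounded maximum degree and sublinear bandwidth satisfies $R(H,H)\le(\chi(H)+o(1))n$.
\end{abstract}
\maketitle

\section{Introduction}
For graphs $G$ and $H$, we write $R(G,H)$ for the least $N$ such that no red/blue colouring of the edges of $K_N$ avoids both a red $G$ and a blue $H$. A construction of Burr~\cite{Burr} shows that a connected $n$-vertex graph $H$ satisfies
\begin{equation}\label{eq:burr}
R(H,H)\ge(\chi(H)-1)(n-1)+\sigma(H),
\end{equation}
where $\sigma(H)$ is the least size of a colour class in a proper $\chi(H)$-colouring of $H$. Equality holds for paths~\cite{GG} and for long cycles~\cite{FS,Rosta}.

Allen, Brightwell and Skokan~\cite{ABS} showed that~\eqref{eq:burr} is not tight for higher powers of paths. For $k\ge2$ and $n$ divisible by $k+1$ they proved
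\[(k+1)n-2k\le R(P_n^k,P_n^k)\le\Big(2k+2+\frac2{k+1}\Big)n+o(n),\]
with similar bounds for $C_n^k$, and they suggested that the lower bound is the truth for powers of paths. Allen, Mergoni Cecchelli, Roberts and Skokan~\cite{AMRS} treated $k=2$, finding $R(P_n^2,P_n^2)$ for all large $n$, and also considered $C_n^2$ when $3$ divides $n$. As far as we know, the leading constant has remained open for every $k\ge3$, and for squares of cycles of the other lengths.

Our main result covers all powers and all large lengths.

\begin{theorem}\label{thm:main}
For all $k\ge2$ and $0\le s\le k$ there are integers $c_P=c_P(k,s)$ and $c_C=c_C(k,s)$ such that every sufficiently large $n\equiv s\pmod{k+1}$ satisfies
\[R(P_n^k,P_n^k)=(k+1)n+c_P\quad\text{and}\quad R(C_n^k,C_n^k)=(k+1)n+c_C.\]
Moreover,
\[R\big(K_{\lfloor k/2\rfloor+1},K_{\lceil k/2\rceil+1}\big)-3k^2\le c_P\le c_C\le(k+1)^4R(K_k,K_k).\]
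\end{theorem}

Thus the leading term proposed in~\cite{ABS} is right for every $k$. The constant term is not $-2k$: by the classical bounds on Ramsey numbers of cliques it is $2^{\Theta(k)}$. We do not evaluate the constants for $k\ge3$, and the appearance of these Ramsey numbers on both sides makes a general closed formula unlikely. For $k=2$ we evaluate all six.

\begin{theorem}\label{thm:squares}
For all sufficiently large $t$ we have
\[R(C_{3t}^2,C_{3t}^2)=9t-2,\quad R(C_{3t+1}^2,C_{3t+1}^2)=9t+2,\quad R(C_{3t+2}^2,C_{3t+2}^2)=9t+7,\]
as well as $R(P_{3t}^2,P_{3t}^2)=R(P_{3t+1}^2,P_{3t+1}^2)=9t-3$ and $R(P_{3t+2}^2,P_{3t+2}^2)=9t+1$.
\end{theorem}

The three values for paths are due to~\cite{AMRS}, and we recover them as a by-product. For $C_{3t}^2$ the value $9t-3$ is stated in~\cite{AMRS}. This is too small by one: in Section~\ref{sec:note} we give a colouring of $K_{9t-3}$ with no monochromatic $C_{3t}^2$. (The step that fails is the last claim in the sketched proof of the cycle case, in Section~9 of the arXiv version.)

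The lower bounds come from the following pattern. Take disjoint sets $A_1,\dots,A_a$, $B_1,\dots,B_b$ and $Z$, and an $a\times b$ matrix $M$ whose entries are red or blue. We \emph{prescribe}
\begin{itemize}
\item red inside each $A_i$, and between any two of $B_1,\dots,B_b,Z$;
\item blue inside each $B_j$, and between any two of $A_1,\dots,A_a,Z$;
\item the colour $M_{ij}$ between $A_i$ and $B_j$.
\end{itemize}
No colour is prescribed inside $Z$. For the lower bounds we take $a=b=k$ and add a set $W$, joined in red to every $A_i$ and in blue to every $B_j$, which has no large monochromatic clique. This develops the construction of~\cite{ABS} and the version in~\cite{AMRS}, where $k=2$ and $W$ is a single vertex.

Our method also applies to general graphs of small bandwidth. Recall that the bandwidth of an $n$-vertex graph $H$ is the least $m$ with $H\subseteq P_n^m$.

\begin{theorem}\label{thm:bw}
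For all $\gamma>0$ and $\Delta$ there are $\beta>0$ and $n_0$ such that every graph $H$ with $n\ge n_0$ vertices, maximum degree at most $\Delta$ and bandwidth at most $\beta n$ satisfies $R(H,H)\le(\chi(H)+\gamma)n$.
\end{theorem}

Powers of paths show that this is asymptotically best possible for each chromatic number at least $3$. The bound $(2\chi(H)+4)n$ was proved in~\cite{ABS}, where the hope of reaching $(\chi(H)+C)n$ was expressed. Asymptotically sharp bounds were known for bipartite graphs~\cite{MSST} and for graphs with a balanced $3$-colouring~\cite{AMRS}. Planar graphs of bounded degree have sublinear bandwidth~\cite{BPTW}, so by the Four Colour Theorem they satisfy $R(H,H)\le(4+o(1))n$. This improves the bound $12n$ of~\cite{ABS}, and it is attained by the planar graph $P_n^3$.

\medskip

The outline of the proof follows~\cite{AMRS}: a stability lemma for the reduced graph, the regularity method, and an analysis of near-extremal colourings. From~\cite{ABS,AMRS} we take the idea of sorting small monochromatic cliques by their tight components. The reduction to connected tilings goes back to {\L}uczak~\cite{Luczak}; see~\cite{LP} for a use of fractional matchings in tight components. The main new step is an averaging inequality (Lemma~\ref{lem:avg}). Summed over all components of both colours, it counts each edge between a red and a blue component whatever its colour, and this removes the need for a long case analysis.

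\section{Notation, main lemmas and organisation}\label{sec:note}
Throughout, $k$ is fixed and $r=k+1$. When an $n$-vertex graph is to be embedded we write $n=rt+s$ with $0\le s\le k$. We write $\dr(v,X)$ and $\db(v,X)$ for the numbers of red and blue neighbours of $v$ in $X$. For a matrix $M$ as above, $d_i$ is the number of red entries in row $i$ and $e_j$ is the number of blue entries in column $j$, so that $\sum_id_i+\sum_je_j=ab$. Every definition and lemma is also used with the colours exchanged.

A \emph{window} of $P_n^k$ or $C_n^k$ is a set of $r$ consecutive vertices. Colouring $P_n^k$ periodically gives $s$ classes of size $t+1$ and $r-s$ classes of size $t$. An \emph{arc colouring} of $C_n^k$ is obtained by cutting the cycle into $s$ \emph{long} arcs of $r+1$ vertices and $t-s$ arcs of $r$ vertices, and colouring each arc $1,2,\dots$ in order. It is proper, each of the colours $1,\dots,r$ occurs $t$ times, and colour $r+1$ occurs $s$ times.

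\begin{lemma}\label{lem:window}
Let $d\le k-1$, and suppose that every red clique meeting a set $A$ has at most $d$ vertices outside $A$. If a red $k$th power of a path or cycle meets $A$, then each of its windows has at most $d$ vertices outside $A$.
\end{lemma}
\begin{proof}
A window meeting $A$ has at least $r-d\ge2$ vertices in $A$, so the neighbouring windows meet $A$ too.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:squares}, lower bounds]
Let $d=\lfloor k/2\rfloor$ and $e=\lceil k/2\rceil$; both are at most $k-1$. Let $M$ be a $k\times k$ circulant matrix with $d$ red entries in each row, and so $e$ blue entries in each column. Use the prescribed colours on sets of sizes
\[|A_i|=n-dt-\min(d,s)-1,\quad |B_j|=n-et-\min(e,s)-1,\quad |Z|=t-1.\]
Add a set $W$ of $R(K_{d+1},K_{e+1})-1$ vertices spanning no red $K_{d+1}$ and no blue $K_{e+1}$. Join it in red to every $A_i$ and in blue to every $B_j$. Colour the remaining edges arbitrarily.

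Outside $A_i$, the red neighbours of $A_i$ lie in $W$ and in $d$ of the sets $B_j$, and they span no red $K_{d+1}$. By Lemma~\ref{lem:window}, a red $P_n^k$ meeting $A_i$ has at most $dt+\min(d,s)$ vertices outside $A_i$, and $A_i$ is too small for this. There is no red $K_r$ in $W\cup\bigcup_jB_j$, so a red $P_n^k$ avoiding all the $A_i$ meets $Z$ in each of $t$ disjoint windows. This is also impossible. The same argument applies to blue. Counting vertices, we get
\[R(P_n^k,P_n^k)\ge rn+(k-1)s-k\big(\min(d,s)+\min(e,s)\big)-2k-1+R(K_{d+1},K_{e+1}).\]
This is at least $rn+R(K_{d+1},K_{e+1})-(s+kd+2k+1)$, and $s+kd+2k+1\le3k^2$. For $k=2$ the displayed bound gives the three values for paths in Theorem~\ref{thm:squares}.

For $C_n^2$ we use the same pattern with $|A_i|=|B_j|=n-t-1$ and $|Z|=n-2t-1$. If $s\ge1$, let $W$ be a single vertex. If $s=0$, let $W$ consist of two vertices joined in red. There are $9t+5s-5+|W|$ vertices, that is, $9t-3$, $9t+1$ or $9t+6$.

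Independent sets of $C_n^2$ have at most $t$ vertices. The red graph on $B_1\cup B_2\cup W$ is bipartite, so a red $C_n^2$ avoiding $A_1\cup A_2$ would have at most $2t+|Z|<n$ vertices. If $W$ spans no red edge, then by Lemma~\ref{lem:window} a red $C_n^2$ meeting $A_i$ would have at most $|A_i|+t<n$ vertices. The same two arguments exclude a blue $C_n^2$ for every $s$.

It remains to exclude a red $C_{3t}^2$ meeting $A_i$ when $W$ is a red edge. The set $Y$ of red neighbours of $A_i$ outside $A_i$ spans just one red edge. Consider a maximal arc of the cycle avoiding $A_i$. If it had three or more vertices, its first two and its last two vertices would give two distinct red edges in $Y$. So it has at most two vertices, and they lie in $Y$. The cycle therefore has $m\ge t+1$ vertices in $Y$. Of the $m$ distances along the cycle from one of these to the next, at most one is less than $3$. Hence $3t\ge3(m-1)+1$, a contradiction.
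\end{proof}

From now on our statements concern infinite sequences of graphs along which an integer $t$ tends to infinity, and asymptotic notation refers to this limit. We discard finitely many terms without comment, and we pass to subsequences so that all limits we write down exist.

A \emph{looped graph} is a graph in which each edge is red, blue or both, and each vertex has a loop of exactly one colour. We call a vertex red or blue according to its loop. A \emph{red $h$-clique} is a multiset of $h$ vertices, any two of which are joined by a red edge or loop. Two red $r$-cliques are \emph{adjacent} if one arises from the other by replacing one element. The connected components of this relation are the \emph{red components}. A red component is \emph{rich} if one of its members extends to a red $(r+1)$-clique.

A \emph{fractional tiling} in a component $\cC$ gives non-negative weights to the members of $\cC$ so that the \emph{load} of each vertex, the total weight of the cliques containing it counted with multiplicity, is at most $1$. Let $\nu(\cC)$ be the largest total weight of such a tiling.

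\begin{definition}\label{def:ext}
A partition of the vertex set into $A_1,\dots,A_a,B_1,\dots,B_b,Z$, together with a fixed $a\times b$ matrix $M$, is \emph{extremal} if the following hold.
\begin{enumerate}[label=(\alph*)]
\item Either $a=b=k$ and $|Z|=t+o(t)$ (\emph{type I}), or $\max(a,b)=r$ and $|Z|=o(t)$ (\emph{type II}; here $a$ or $b$ may be zero).
\item For all $i,j$ we have $d_i,e_j\le k-1$, $|A_i|=(r-d_i)t+o(t)$ and $|B_j|=(r-e_j)t+o(t)$.
\item Only $o(t^2)$ edges are \emph{wrong}, that is, carry the colour opposite to the prescribed one.
\end{enumerate}
\end{definition}

Our main lemma, proved in Sections~\ref{sec:set}--\ref{sec:colours}, is the following.

\begin{lemma}\label{lem:main}
Let $r\ge2$ and $\lambda\ge r^2$. Let $G$ run through a sequence of looped graphs with $(\lambda+o(1))t$ vertices and minimum degree $|G|-o(t)$, in which $\nu(\cC)\le(1+o(1))t$ uniformly over the rich components $\cC$ of both colours. Then $\lambda=r^2$, and along a subsequence $G$ has an extremal partition.
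\end{lemma}

Call an $n$-vertex graph \emph{$\beta$-narrow} if it has a vertex ordering in which adjacent vertices are at most $\beta n$ apart, and a proper colouring with colours $1,\dots,r+1$ in which colour $r+1$ occurs only among the first $\beta n$ vertices. Every $r$-colourable graph of bandwidth at most $\beta n$ is $\beta$-narrow. So is $C_n^k$ for large $n$: order its vertices $0,1,-1,2,-2,\dots$ and take an arc colouring with the long arcs next to $0$.

\begin{lemma}\label{lem:reg}
Let $r\ge2$ and $\lambda\ge r^2$. Let $H$ run through a sequence of $o(1)$-narrow graphs of bounded maximum degree with $n\to\infty$ vertices, and let $t=\lfloor n/r\rfloor$. Suppose that $N=(\lambda+o(1))t$ and that $K_N$ is coloured red and blue with no monochromatic $H$. Then $\lambda=r^2$, and along a subsequence the colouring has an extremal partition.
\end{lemma}

We deduce Lemma~\ref{lem:reg} and Theorem~\ref{thm:bw} in Section~\ref{sec:reg}, and we finish the proofs of Theorems~\ref{thm:main} and~\ref{thm:squares} in Section~\ref{sec:exact}.

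\section{General setting and preliminary lemmas}\label{sec:set}
Let $G$ be as in Lemma~\ref{lem:main}. Choose $\eps=o(1)$ so that each vertex is non-adjacent to at most $\eps t$ others.

For a red vertex $v$, let $\cC(v)$ be the red component containing the clique made of $r$ copies of $v$. It is rich. It contains every red $r$-clique through $v$, since we can replace the other elements by $v$ one at a time. We divide the red vertices into \emph{red classes} according to $\cC(v)$. Two red vertices joined by a red edge lie in a common red $r$-clique, and so in the same class. Thus edges between distinct red classes are blue and not red. Likewise, edges between distinct blue classes are red and not blue.

A \emph{transversal} is a set of pairwise adjacent blue vertices from distinct classes. It is a red clique. If we are given more than $r\eps t$ vertices in each of at most $r$ blue classes, we can greedily pick one from each to form a transversal.

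By a diagonal argument we may assume that, in each colour, the number of vertices and the size of the $i$th largest class (for every $i$) converge after division by $t$. A class is \emph{large} if its limit exceeds $1$, and \emph{small} otherwise. Small classes have size at most $(1+o(1))t$, uniformly. Let $A_1,\dots,A_a$ be the large red classes and $B_1,\dots,B_b$ the large blue classes. Fix $0<\eta\le1$ such that all of these have size at least $(1+\eta)t$. Let $S$ and $S'$ be the unions of the small red and the small blue classes, and put
\[\alpha=\lim|S|/t,\qquad\alpha'=\lim|S'|/t,\qquad p=r-a,\qquad q=r-b.\]
The blue classes are \emph{$h$-spread} if $\Omega(t)$ blue vertices lie outside the $h-1$ largest blue classes. If they are not, then only $o(t)$ do.

\begin{lemma}\label{lem:split}
Let $\tau$ be a positive integer, and let $U$ be a set of blue vertices with at most $\tau-\eps t$ in each class. Then $U$ can be partitioned into $\tau$ possibly empty transversals whose sizes differ by at most one.
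\end{lemma}
\begin{proof}
Join two vertices of $U$ if they are in the same class or are non-adjacent in $G$. This graph has maximum degree less than $\tau$. By the Hajnal--Szemer\'edi theorem~\cite{HS}, it has a proper $\tau$-colouring whose class sizes differ by at most one.
\end{proof}

\begin{lemma}\label{lem:central}
Suppose the blue classes are $r$-spread. Then all transversals of size $r$ lie in one red component $\cC^*$. If a red vertex $v$ is joined in red to all of some transversal of size $k$, then $\cC(v)=\cC^*$. If the blue classes are $(r+1)$-spread, then $\cC^*$ is rich.
\end{lemma}
\begin{proof}
Every transversal of size at most $k$ can be extended by a vertex in $\Omega(t)$ ways. Let $T,T'$ be transversals of size $r$. Replacing the vertices of $T$ one at a time, we reach a transversal $T''$ which is disjoint from $T'$ and completely joined to $T'$. Now bring in the vertices of $T'$ one at a time. Each replaces the remaining vertex of $T''$ in its own class if there is one, and any remaining vertex of $T''$ otherwise. All intermediate sets are transversals, so $T$ and $T'$ are in the same component.

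If $v$ is joined in red to a transversal $T$ of size $k$, then $T\cup\{v\}\in\cC(v)$ is adjacent to a transversal extending $T$. Finally, if the classes are $(r+1)$-spread then transversals of size $r$ can be extended too.
\end{proof}

The next lemma is the source of all our bounds on class sizes.

\begin{lemma}\label{lem:avg}
Let $X$ be a red class with component $\cC$, and let $\tau>\nu(\cC)$. Suppose that for each $v\in X$ we have a random set $T_v$ of at most $r$ blue vertices, such that $\Pr(u\in T_v)\le1/\tau$ for every $u$, and $T_v$ together with $r-|T_v|$ copies of $v$ always forms a member of $\cC$. Then
\[\frac{|X|}{\tau}+\frac1{|X|}\sum_{v\in X}\EE|T_v|\le r.\]
\end{lemma}
The last hypothesis holds whenever $T_v$ is a red clique in the red neighbourhood of $v$. (If $|T_v|=r$, replace one element by $v$.)
\begin{proof}
Let $m_v=r-\EE|T_v|\ge0$. Suppose that some $m_v$ is zero, or that $\sum_v1/m_v\ge\tau$. Then there are numbers $w_v\ge0$ with $w_vm_v\le1$ and $\sum_vw_v=\tau$. For each $v$, spread the weight $w_v$ over $\cC$ according to the distribution of the random clique associated with $v$. The load of $v\in X$ is $w_vm_v\le1$, and the load of a blue vertex is at most $\sum_vw_v/\tau=1$. This is a fractional tiling of weight $\tau>\nu(\cC)$, which is impossible. So $\sum_v1/m_v<\tau$, and the Cauchy--Schwarz inequality gives $|X|^2\le\tau\sum_vm_v$, as required.
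\end{proof}

\section{Upper bounds on the class sizes}\label{sec:upper}
In this section we show that $\lambda=r^2$. We begin by limiting the number of classes.

\begin{lemma}\label{lem:count}
We have $\alpha\le p$ and $\alpha'\le q$. If $q=0$, then $\cC^*$ is not rich.
\end{lemma}
\begin{proof}
By symmetry we need only consider blue classes. If they are not $(r+1)$-spread, then $r$ of them cover all but $o(t)$ blue vertices, so $b+\alpha'\le r$. Suppose they are $(r+1)$-spread and $b+\alpha'>(1+2c)r$ for a constant $c>0$. Put $\tau=\lfloor(1+2c)t\rfloor$ and choose $r\tau$ blue vertices, at most $(1+c)t$ from each class. By Lemmas~\ref{lem:split} and~\ref{lem:central} they form $\tau$ disjoint members of the rich component $\cC^*$, a contradiction.

If $q=0$, we greedily find $(1+\eta-o(1))t$ disjoint transversals of size $r$ in $B_1,\dots,B_r$, so $\cC^*$ cannot be rich.
\end{proof}

We can now fix an integer $\tau=(1+o(1))t$ with the following properties: $\tau>\nu(\cC)$ for every rich $\cC$; the number $\tau-\eps t$ is at least $t$ and at least the size of every small class; and $r\tau\ge\max(at+|S|,\,bt+|S'|)$.

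For $v\in A_i$ put $\theta_j(v)=\dr(v,B_j)/|B_j|$. Let $\rho_{ij}$ and $\xi_{ij}$ be the limits of the averages over $v\in A_i$ of $\theta_j(v)$ and of $\theta_j(v)(1-\theta_j(v))$. Define $\rho'_{ij}$ and $\xi'_{ij}$ in the same way from $\db(u,A_i)/|A_i|$, averaging over $u\in B_j$. Then $\rho_{ij}$ and $\rho'_{ij}$ are the limiting red and blue densities of $(A_i,B_j)$, so $\rho_{ij}+\rho'_{ij}\ge1$. Hence
\[\Xi:=\sum_{i,j}\big(\rho_{ij}+\rho'_{ij}-1+\eta\xi_{ij}+\eta\xi'_{ij}\big)\ge0.\]
For $v\in S$ and $u\in S'$ put
\[x(v)=\sum_j\frac{\db(v,B_j)}{|B_j|},\qquad x'(u)=\sum_i\frac{\dr(u,A_i)}{|A_i|},\]
and let $x=\lim\frac1t\sum_{v\in S}x(v)$ and $x'=\lim\frac1t\sum_{u\in S'}x'(u)$.

\begin{lemma}\label{lem:sum}
We have $\lambda-r^2+\Xi\le(\alpha-x)+(\alpha'-x')-pq$.
\end{lemma}
\begin{proof}
For $v\in A_i$, let $U_v$ consist of all red neighbours of $v$ in $S'$ and $\min(t,\dr(v,B_j))$ red neighbours in each $B_j$. Then $|U_v|\le r\tau$. Partition $U_v$ by Lemma~\ref{lem:split}, and let $T_v$ be one of the $\tau$ transversals, chosen uniformly at random. Lemma~\ref{lem:avg} applies, with $\EE|T_v|=|U_v|/\tau$. Since
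\[\min\big(1,(1+\eta)\theta\big)\ge\theta+\eta\theta(1-\theta)\qquad\text{for }0\le\theta\le1,\]
we obtain
\begin{equation}\label{eq:row}
\lim\frac{|A_i|}t+\sum_j(\rho_{ij}+\eta\xi_{ij})+\lim\frac1{t|A_i|}\sum_{v\in A_i}\dr(v,S')\le r.
\end{equation}
The last terms on the left sum to $x'$ over $i$. Adding the $a$ inequalities~\eqref{eq:row} and the $b$ corresponding inequalities for the $B_j$ gives
\[(\lambda-\alpha-\alpha')+ab+\Xi+x+x'\le r(a+b).\]
It remains to note that $r(a+b)-ab=r^2-pq$.
\end{proof}

The small classes need one further estimate.

\begin{lemma}\label{lem:small}
If $q=1$ and $\alpha'>0$, then $\alpha-x\le1-\alpha'$.
\end{lemma}
\begin{proof}
The blue classes are $r$-spread, since deleting $k$ of them leaves either a large class or all of $S'$. Let $X=\{v\in S:\cC(v)=\cC^*\}$, which is empty or a class. By Lemma~\ref{lem:central}, each $v\in S\setminus X$ has at most $r\eps t$ red neighbours in one of $B_1,\dots,B_k$, so $x(v)\ge1-o(1)$. If $X$ is empty along a subsequence, then $\alpha-x\le0\le1-\alpha'$. Otherwise, writing $\bar x$ for the average of $x(v)$ over $X$, we have
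\[(\alpha-x)t\le|X|(1-\bar x)+o(t).\]

Choose $u_j\in B_j$ uniformly at random for $1\le j\le k$. With probability $\min(1,|S'|/\tau)=\alpha'+o(1)$, choose also a uniformly random $u_0\in S'$. All choices are independent. With probability $o(1)$ some two chosen vertices are non-adjacent, and then we set $T_v=\emptyset$. Otherwise, if $u_0$ was chosen we set $T_v=\{u_0,\dots,u_k\}\in\cC^*$, and if it was not we let $T_v$ consist of the red neighbours of $v$ among $u_1,\dots,u_k$. For $v\in X$ we get
\[\EE|T_v|\ge\alpha'r+(1-\alpha')(k-x(v))-o(1)=r-(1-\alpha')(1+x(v))-o(1).\]
Lemma~\ref{lem:avg} gives $|X|\le(1-\alpha')(1+\bar x)t+o(t)$. Hence $|X|(1-\bar x)\le(1-\alpha')t+o(t)$: this is trivial if $\bar x>1$, and otherwise follows from $1-\bar x^2\le1$.
\end{proof}

\begin{lemma}\label{lem:cases}
We have $x=x'=0$. Moreover, either $p=q=1$ and $\alpha+\alpha'=1$, or $pq=0$ and $\alpha=\alpha'=0$.
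\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sum},
\begin{equation}\label{eq:pq}
pq\le(\alpha-x)+(\alpha'-x').
\end{equation}
Recall that $\alpha\le p$ and $\alpha'\le q$. Note that $\alpha=0$ implies $x=0$, and $\alpha'=0$ implies $x'=0$. By symmetry we assume $q\le p$.

\smallskip
\underline{Case 1}: $q=0$. Then $\alpha'=x'=0$. As $\cC^*$ is not rich, it differs from every $\cC(v)$. By Lemma~\ref{lem:central}, each $v\in S$ has at most $r\eps t$ red neighbours in each of two of $B_1,\dots,B_r$. So $x\ge2\alpha$, and~\eqref{eq:pq} gives $\alpha=x=0$.

\smallskip
\underline{Case 2}: $q=1$ and $\alpha'>0$. By Lemma~\ref{lem:small} the right side of~\eqref{eq:pq} is at most $1-x'$. So $p=1$, $x'=0$ and $\alpha-x=1-\alpha'$. If $\alpha=0$ then $x=0$. If $\alpha>0$, then Lemma~\ref{lem:small} with the colours exchanged gives $\alpha'\le1-\alpha$, and again $x=0$.

\smallskip
\underline{Case 3}: $q=1$ and $\alpha'=0$. Now~\eqref{eq:pq} gives $\alpha=p$ and $x=0$. So all but $o(t)$ vertices $v\in S$ have $x(v)\le1/4$. Any two of these have a transversal of size $k$ in their common red neighbourhood, so they lie in the same class. This class is small, so $\alpha=p=1$.

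\smallskip
\underline{Case 4}: $q\ge2$. Here $pq\ge p+q$, so~\eqref{eq:pq} forces $p=q=\alpha=\alpha'=2$ and $x=x'=0$. Since $b+\alpha'=r$, the blue classes are $r$-spread. At most one small red class has component $\cC^*$. So at least $(1-o(1))t$ vertices $v\in S$ satisfy $\cC(v)\ne\cC^*$ and $x(v)\le1/4$. Similarly, at least $(1-o(1))t$ vertices $u\in S'$ have the corresponding properties with the colours exchanged. Some such $v$ and $u$ are adjacent, and by symmetry we may assume $uv$ is red. Extend $u$ greedily to a transversal of size $k$ using red neighbours of $v$ in $B_1,\dots,B_{r-2}$. Lemma~\ref{lem:central} gives $\cC(v)=\cC^*$, a contradiction.
\end{proof}

Thus the right side in Lemma~\ref{lem:sum} is zero. It follows that $\lambda=r^2$, that $\Xi=0$, and that equality holds in~\eqref{eq:row} and in its counterparts for the $B_j$.

\section{The colours of edges}\label{sec:colours}
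\begin{proof}[Proof of Lemma~\ref{lem:main}]
We show that the large classes and $Z=S\cup S'$ form an extremal partition. Condition~(a) of Definition~\ref{def:ext} is Lemma~\ref{lem:cases}.

Fix $i$ and $j$. Since $\xi_{ij}=0$, there is a set $A'\subseteq A_i$ of size $(\rho_{ij}+o(1))|A_i|$ such that, up to $o(t^2)$ pairs, the red edges between $A_i$ and $B_j$ are the pairs in $A'\times B_j$. Since $\rho_{ij}+\rho'_{ij}=1$, the blue edges are the remaining pairs, again up to $o(t^2)$. So $0=\xi'_{ij}=\rho_{ij}(1-\rho_{ij})$. Let $M_{ij}$ be red if $\rho_{ij}=1$ and blue if $\rho_{ij}=0$. Equality in~\eqref{eq:row} now says $|A_i|=(r-d_i)t+o(t)$. As $A_i$ is large, $d_i\le k-1$. The same holds for $B_j$, which proves~(b).

We have just seen that there are $o(t^2)$ wrong edges between $A_i$ and $B_j$. There are none between distinct classes of the same colour. Since $x=x'=0$, there are $o(t^2)$ between $S$ and $B_j$ and between $S'$ and $A_i$. By symmetry it remains to rule out that some $A_i$ spans $\Omega(t^2)$ blue edges.

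If $a=r$, a blue edge in $A_i$ extends greedily, by one vertex from each other $A_h$, to a blue $(r+1)$-clique. This contradicts the last part of Lemma~\ref{lem:count} with the colours exchanged.

If $a<r$, then $b\ge k>d_i$, so some entry $M_{ij}$ is blue. Take a blue matching of $\lceil ct\rceil$ edges in $A_i$, for a constant $0<c<1/2$. Every $A_h$ has at least $(2-o(1))t$ vertices. So we can greedily find $\tau$ disjoint blue cliques, each consisting of one vertex from every $A_h$ with $M_{hj}$ blue, except that $\lceil ct\rceil$ of them use a matching edge in place of a single vertex of $A_i$. For $u\in B_j$, let $T_u$ be the set of blue neighbours of $u$ in a uniformly random one of these cliques. The average of $\EE|T_u|$ over $u\in B_j$ is $e_j+c-o(1)$. Lemma~\ref{lem:avg} gives $|B_j|\le(r-e_j-c+o(1))t$, contradicting~(b).
\end{proof}

\section{Regularity method: proofs of Lemma~\ref{lem:reg} and Theorem~\ref{thm:bw}}\label{sec:reg}
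Write $d(X,Y)=e(X,Y)/(|X||Y|)$. A pair $(X,Y)$ of disjoint sets is \emph{$\eps$-regular} if $|d(X',Y')-d(X,Y)|<\eps$ for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|>\eps|X|$ and $|Y'|>\eps|Y|$.

To obtain a reduced graph with loops we use the strong regularity lemma of Alon, Fischer, Krivelevich and Szegedy~\cite{AFKS}; see also~\cite{CF}. The lower bounds on $h$ and $\ell$ below can be imposed because each refinement in its proof may be required to have as many parts as we wish.

\begin{lemma}[Strong Regularity Lemma]\label{lem:strong}
For every $\eta>0$ and $f:\mathbb N\to(0,1)$ there is $L$ such that every sufficiently large graph has a vertex partition $(V_{ij})_{i\in[h],j\in[\ell]}$ into parts whose sizes differ by at most one, with $h,\ell\ge1/\eta$ and $h\ell\le L$, satisfying the following, where $V_i=\bigcup_jV_{ij}$. All but at most $f(h)(h\ell)^2$ pairs of parts are $f(h)$-regular. All but at most $\eta(h\ell)^2$ pairs $(V_{ij},V_{i'j'})$ have $i\ne i'$ and $|d(V_{ij},V_{i'j'})-d(V_i,V_{i'})|<\eta$.
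\end{lemma}

We also use the following blow-up lemma. It is a consequence of~\cite[Lemma~7.1]{ABHKP}, recorded in this form in~\cite{AMRS}; see also~\cite{Lee}.

\begin{lemma}[Blow-up Lemma]\label{lem:blow}
For all $d,\gamma>0$ and $\Delta$ there is $\eps>0$ such that for every $L$ there is $m_0$ with the following property. Let $\Gamma$ be a graph on at most $L$ vertices. Let $(V_y)_{y\in V(\Gamma)}$ be disjoint vertex sets in a host graph, with sizes at least $m_0$ and within a factor $2$ of each other, such that $(V_y,V_z)$ is $\eps$-regular of density at least $d$ for each $yz\in E(\Gamma)$. If $\Delta(H)\le\Delta$ and some homomorphism $H\to\Gamma$ sends at most $(1-\gamma)|V_y|$ vertices to each $y$, then the host graph contains $H$.
\end{lemma}

\begin{lemma}\label{lem:reduced}
For $0<\eps<\gamma<1/4$ there is $L$ such that the following holds for every red/blue colouring of a sufficiently large $K_N$. There is a looped graph $G$ with $1/\eps\le|G|\le L$, in which each vertex is non-adjacent to at most $\eps|G|$ others, and there are disjoint \emph{clusters} $V_{v,i}\subseteq V(K_N)$ for $v\in V(G)$ and $i\in[r+1]$, such that:
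\begin{enumerate}[label=(\roman*)]
\item the clusters cover all but $\eps N$ vertices, and their sizes differ by at most one;
\item if $uv$ is an edge or loop carrying a given colour, then every pair of distinct clusters $(V_{u,i},V_{v,j})$ is $\eps$-regular with density at least $\gamma$ in that colour;
\item if $uv$ is an edge not carrying a given colour, then every such pair has density at most $2\gamma$ in that colour.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:strong} to the red graph, with $\eta$ sufficiently small and $f(h)=\eta/h^2$. Its parts will be the clusters. At most $\eta\ell^2$ pairs of them fail to be $\eta$-regular. By the theorems of Tur\'an and Ramsey, among any $\eta^{1/3}\ell$ clusters there are $r+1$ that are pairwise $\eta$-regular with the same majority colour. Inside each $V_i$, remove such groups greedily until fewer than $\eta^{1/3}\ell$ clusters remain. The groups are the vertices of $G$, and each gets a loop of its majority colour.

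Join a group in $V_i$ to a group in $V_{i'}$, where $i\ne i'$, if all pairs of clusters between them are $\eta$-regular with red density within $\eta$ of $d(V_i,V_{i'})$. Give this edge each colour in which all these pairs have density at least $\gamma$. The densities differ by less than $2\eta<\gamma$, so the edge gets a colour and~(iii) holds. At most $2\eta(h\ell)^2$ pairs of groups are not joined. Delete the at most $4\sqrt\eta\,h\ell$ groups that lie in more than $\sqrt\eta\,h\ell$ such pairs. For small $\eta$ the result has the required properties.
\end{proof}

In the next proof, the random assignment of chunks is taken from~\cite{AMRS}. Richness allows us in addition to permute the colour classes of $H$, so they need not be balanced.

\begin{lemma}\label{lem:embed}
For all $\Delta$ and $0<\gamma<1/4$ there are $0<\eps\le\gamma/8$, $\beta>0$ and $n_0$ such that the following holds. Let $H$ be $\beta$-narrow with $n\ge n_0$ vertices and $\Delta(H)\le\Delta$. Let $N\ge n$, and let $G$ be given by Lemma~\ref{lem:reduced} for a colouring of $K_N$. If $G$ has a rich red component $\cC$ with $\nu(\cC)\ge(1+\gamma)\frac{n|G|}{rN}$, then $K_N$ contains a red $H$.
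\end{lemma}
\begin{proof}
Take $\eps\le\gamma/8$ small enough for Lemma~\ref{lem:blow} with input $\gamma$, $\gamma/8$ and $\Delta$. Let $\Gamma$ be the graph on $V(G)\times[r+1]$ in which distinct vertices $(u,i)$ and $(v,j)$ are adjacent when $uv$ is a red edge or loop. Its order is bounded in terms of $\gamma$ and $\Delta$.

Let $\cC'$ be the family of $r$-sets in $\Gamma$ that project to members of $\cC$. These are cliques of $\Gamma$. They are connected by single replacements, since any two lifts of one member of $\cC$ are so connected, and adjacent members have adjacent lifts. Take an optimal fractional tiling in $\cC$, multiply the weights by $r+1$, and spread each evenly over the lifts. This gives a fractional tiling in $\cC'$ of weight $\nu'\ge(1+\gamma)n|\Gamma|/(rN)$.

A \emph{tuple} is an ordering of a member of $\cC'$, and a \emph{move} changes one coordinate of a tuple to give another. As $\cC$ is rich, some tuple $Q_0$ extends by a vertex $y_0$ to a $K_{r+1}$ in $\Gamma$. From any tuple, moves lead to some reordering of $Q_0$. Using $y_0$, any two entries of that reordering can be exchanged in three moves. So any two tuples are linked by at most $|\Gamma|^r$ moves.

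Fix an ordering and a colouring showing that $H$ is $\beta$-narrow. Cut the ordering into \emph{blocks} of $\lceil\beta n\rceil$ vertices, the last possibly shorter. Group consecutive blocks, as evenly as possible, into $m$ \emph{chunks}. Here $m$ is large in terms of $\gamma$ and the bound on $|\Gamma|$, and $\beta$ and $1/n_0$ are small in terms of $m$. Each chunk has at most $2n/m$ vertices.

For $1\le i\le m$, independently choose a member of $\cC'$ with probability proportional to its weight, and order it uniformly at random to get a tuple $Q_i$. Provisionally send each vertex of colour $c\le r$ in the $i$th chunk to the $c$th entry of $Q_i$. The number of vertices sent to a given $y\in V(\Gamma)$ has expectation at most $n/(r\nu')\le(1-\gamma/2)N/|\Gamma|$ and variance at most $4n^2/m$. By Chebyshev's inequality we can fix the $Q_i$ so that all these numbers are at most $(1-7\gamma/16)N/|\Gamma|$.

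Now give each block a tuple as follows. The first two blocks get $Q_0$. All but the first $|\Gamma|^r+2$ blocks of the $i$th chunk get $Q_i$. The other blocks get tuples chosen so that consecutive blocks differ by at most one move. Send a vertex of colour $c\le r$ to the $c$th entry of the tuple of its block, and send the vertices of colour $r+1$ to $y_0$.

This is a homomorphism. Indeed, neighbours of vertices of colour $r+1$ lie in the first two blocks. The ends of any other edge lie in equal or consecutive blocks and use different coordinates, at most one of which changes, so their images are distinct entries of one tuple. At most $m(|\Gamma|^r+2)\lceil\beta n\rceil$ vertices deviate from the provisional assignment. So each $y$ receives at most $(1-3\gamma/8)N/|\Gamma|\le(1-\gamma/8)|V_y|$ vertices, and Lemma~\ref{lem:blow} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
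Let $\gamma\to0$ slowly enough that Lemma~\ref{lem:embed} applies along the sequence and the cluster sizes tend to infinity. Put $t'=\lfloor t|G|/N\rfloor$. Then $t'\to\infty$ and $|G|=(\lambda+o(1))t'$, and every rich component has $\nu(\cC)\le(1+o(1))t'$. By Lemma~\ref{lem:main}, $\lambda=r^2$ and along a subsequence $G$ has an extremal partition with parameter $t'$.

Replace each vertex of $G$ by the $(1+o(1))t/t'$ vertices of its clusters, and add the uncovered vertices to $Z$. The sizes are then as required. Only $o(t^2)$ edges of $K_N$ meet an uncovered vertex, lie within one group of clusters, or correspond to a non-edge or a wrong edge of $G$. All other wrong edges lie in pairs of clusters where their colour has density at most $2\gamma=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bw}]
Suppose the theorem fails for $\gamma$ and $\Delta$. Then there is a sequence of counterexamples $H$ with $n\to\infty$ and bandwidth $o(n)$. As $\chi(H)\le\Delta+1$, we may assume that $\chi(H)=r$ is constant, and clearly $r\ge2$. Lemma~\ref{lem:reg} with $N=\lfloor(r+\gamma)n\rfloor$ and $\lambda=r^2+r\gamma$ gives a contradiction.
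\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:squares}}\label{sec:exact}
Fix $k\ge2$ and $s$. Let $H$ be $P_n^k$ (the \emph{path case}) or $C_n^k$ (the \emph{cycle case}), where $n=rt+s$. Consider a sequence of colourings of $K_N$ with $N=rn+O(1)$ and no monochromatic $H$. By Lemma~\ref{lem:reg} we may assume they have an extremal partition.

Choose $\delta=o(1)$ with $\delta t\to\infty$, such that there are at most $\delta^2t^2/4$ wrong edges and, in type~II, $|Z|\le\delta t/2$. Move to a new set $E$ all vertices lying in more than $\delta t$ wrong edges and, in type~II, all of $Z$. Then $|E|\le\delta t$. We keep the names $A_i,B_j,Z$ for what remains, and call these sets the \emph{parts}.

A vertex \emph{sees a part in red} if it has at least $\sqrt\delta\,t$ red neighbours there. It is \emph{almost red} to a part if it does not see that part in blue. Much as in~\cite{AMRS}, we distribute $E$ among sets $A_i^+\supseteq A_i$, $B_j^+\supseteq B_j$, $Z^+\supseteq Z$ and $W$. Each $w\in E$ goes to one set, by the first of the following rules that applies.
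\begin{enumerate}[label=(\arabic*)]
\item If, for some $i$, it sees in red both $A_i$ and every $B_j$ with $M_{ij}$ red, put it in one such $A_i^+$.
\item If, for some $j$, it sees in blue both $B_j$ and every $A_i$ with $M_{ij}$ blue, put it in one such $B_j^+$.
\item If it sees every $B_j$ in red and every $A_i$ in blue, put it in $Z^+$.
\item Otherwise put it in $W$.
\end{enumerate}

\subsection{Bounds on the sets}
All our embeddings use the following lemma, whose proof is the switching argument of Sauer and Spencer~\cite{SS}.

\begin{lemma}\label{lem:dense}
Let $D\subseteq V(H)$ with $|D|\le2\delta t$, and let $\psi$ embed $H[D]$ in the red graph. Let $\phi$ assign each vertex of $H-D$ to a part, so that the prescribed colour for every edge of $H-D$ is red. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $|\phi^{-1}(X)|\le|X\setminus\psi(D)|$ for every part $X$, and
\item for each $y\notin D$ with a neighbour in $D$, the images of its neighbours in $D$ have at least $\sqrt\delta\,t$ common red neighbours in $\phi(y)$.
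\end{enumerate}
Then there is a red copy of $H$.
\end{lemma}
\begin{proof}
Let $D'$ consist of $D$ and its neighbours. By~(ii) we can extend $\psi$ greedily to a red embedding of $H[D']$ respecting $\phi$, since at each step only $O(\delta t)$ candidates are used already or joined in blue to the image of a neighbour outside $D$. By~(i) we can extend it further to an injection of $V(H)$ respecting $\phi$. Choose this last extension with as few edges of $H$ mapped to blue edges as possible.

Suppose there is such an edge. It has an end $y\notin D'$. All but $O(\delta t)$ vertices $z\in\phi(y)$ have the following three properties. First, $z$ is not the image of $y$, of a neighbour of $y$, or of a vertex of $D'$. Second, $z$ is joined in red to the images of all neighbours of $y$. Third, if $z=\psi(y')$, then $\psi(y)$ is joined in red to the images of all neighbours of $y'$. Move $y$ to such a $z$, and move $y'$, if it exists, to the old image of $y$. All edges at $y$ and $y'$ are now red and no other edge has changed, a contradiction.
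\end{proof}

We shall often place a set $Y\subseteq V(H)$ with $\Omega(t)\le|Y|\le|X^+|$ into $X^+$ \emph{by absorption}. This means that we add to $D$ some $|X^+\setminus X|$ vertices of $Y$, at distance at least $3$ in $H$ from each other and from the rest of $D$, and map them onto $X^+\setminus X$. The rest of $Y$ then fits into $X$. Condition~(ii) holds at the neighbours of the new vertices of $D$, provided these neighbours are assigned to parts which all vertices of $X^+\setminus X$ see in red.

\begin{lemma}\label{lem:sizes}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item We have $|A_i^+|\le n-d_it-\min(d_i,s)-1$ in the path case, and $|A_i^+|\le n-d_it-1$ in the cycle case. The same holds for $B_j^+$ with $e_j$ in place of $d_i$.
\item In type~I, $|Z^+|\le t-1$ in the path case and $|Z^+|\le t+s-1$ in the cycle case.
\item Type~II occurs only in the cycle case with $s\ge1$, and then $|Z^+|\le s-1$.
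\end{enumerate}
\end{lemma}
\begin{proof}
Each $B_j$ has at least $(2-o(1))t$ vertices, so it has room for any independent set of $H$. In each part of the proof we suppose that the bound fails and apply Lemma~\ref{lem:dense}.

(a) Take the $d_i$ largest classes of the periodic colouring or of an arc colouring. Assign one to each $B_j$ with $M_{ij}$ red. Place all other vertices into $A_i^+$ by absorption.

(b) In the path case, place a colour class of size $t$ into $Z^+$ by absorption, and assign the other classes to $B_1,\dots,B_k$. In the cycle case, $Z$ contains a monochromatic $K_{2k}$, which by symmetry we take to be red. In an arc colouring, the $t+s$ vertices of colours $r$ and $r+1$ span only a matching of $s$ edges. Put the ends of these edges in $D$ and map them into the red clique. Place the rest of these two colours into $Z^+$ by absorption, and assign colour $j\le k$ to $B_j$.

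(c) By symmetry let $b=r$. If $H$ is $r$-colourable, assign its classes to $B_1,\dots,B_r$. Otherwise take an arc colouring whose long arcs are far apart. Let $D$ be the $s$ vertices of colour $r+1$, map them into $Z^+$, and assign colour $j\le r$ to $B_j$.
\end{proof}

\begin{lemma}\label{lem:W}
Each $w\in W$ is almost red to at least two of the $A_i$ and almost blue to at least two of the $B_j$. For $i\ne i'$, the vertices of $W$ that are almost red to both $A_i$ and $A_{i'}$ span no red $K_k$ in the path case, and no two disjoint red copies of $K_k$ in the cycle case.
\end{lemma}
\begin{proof}
Let $I$ be the set of $i$ such that $w$ is almost red to $A_i$, and $J$ the set of $j$ such that $w$ is almost blue to $B_j$. As rule~(3) failed, $I$ or $J$ is non-empty. As rule~(1) failed, for each $i\in I$ there is $j\in J$ with $M_{ij}$ red. As rule~(2) failed, for each $j\in J$ there is $i\in I$ with $M_{ij}$ blue. These conditions force $|I|,|J|\ge2$.

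Suppose the second statement fails. In the cycle case, cut the cycle into arcs $D_1,Y,D_2,Q$, in this order, with $|D_1|=|D_2|=k$ and $|Y|=t$. In the path case do the same without $D_1$. Map the arcs $D_h$ onto the red cliques and assign $Y$ to $A_{i'}$. Colour $Q$ periodically with $r$ colours. Assign $d_i$ of the classes, apart from vertices among the first and last $k$ of $Q$, to the sets $B_j$ with $M_{ij}$ red. Assign the rest of $Q$ to $A_i$, which receives $(r-d_i)(1-1/r)t+O(1)<|A_i|$ vertices. Lemma~\ref{lem:dense} gives a red $H$.
\end{proof}

Adding the bounds of Lemma~\ref{lem:sizes} and using $\sum d_i+\sum e_j=ab$, we find that in the cycle case, for either type,
\begin{equation}\label{eq:total}
N\le r^2t+(a+b+1)(s-1)+|W|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, upper bound]
Put $R_k=R(K_k,K_k)\ge k$. Suppose that $R(C_n^k,C_n^k)>rn+r^4R_k$ for infinitely many $n$, and apply the above with $N=rn+r^4R_k$. Sort the vertices of $W$ by a choice of two sets $A_i$ and two sets $B_j$ as in Lemma~\ref{lem:W}. Any $R_k+2k$ vertices contain three disjoint monochromatic copies of $K_k$, two of which have the same colour. So Lemma~\ref{lem:W} gives $|W|\le\binom r2^2(R_k+2k)\le\frac34r^4R_k$. Since $a+b\le2r$ and $s\le k$, inequality~\eqref{eq:total} gives $N<rn+k^2+|W|<rn+r^4R_k$, a contradiction. The bound for paths follows, as $P_n^k\subseteq C_n^k$.
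\end{proof}

\subsection{Squares}
\begin{proof}[Proof of Theorem~\ref{thm:squares}, upper bounds]
Let $k=2$. Suppose that for infinitely many $t$ there is a colouring of $K_N$ with no monochromatic $H$, where $N$ is the claimed Ramsey number. In type~I the numbers $d_1,d_2,e_1,e_2$ are at most $1$ and sum to $4$, so they all equal $1$. Also, every $w\in W$ is almost red to $A_1$ and $A_2$ and almost blue to $B_1$ and $B_2$.

In the path case we have type~I, and $|W|\le1$ by Lemma~\ref{lem:W}. Hence $N\le4(n-t-\min(1,s)-1)+t$. This is $9t-4$ for $s\le1$ and $9t$ for $s=2$, a contradiction.

Now consider the cycle case. In type~II, say with $b=3$, we have $3a=\sum d_i+\sum e_j\le a+3$. So $a\le1$, and $W=\emptyset$ by Lemma~\ref{lem:W}. Then~\eqref{eq:total} gives $N\le9t+5s-5$, a contradiction. In type~I, inequality~\eqref{eq:total} reads $N\le9t+5s-5+|W|$. By Lemma~\ref{lem:W}, the set $W$ has no two disjoint edges of one colour. Hence $|W|\le4$, and both colours occur in $W$ if $|W|=4$. Label the cycle $0,1,\dots,n-1$.

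Let $s=0$. If $|W|\ge3$, then $W$ contains a monochromatic path with two edges, say red. Map $0,1,3$ to this path. Assign $6,9,\dots,3t-3$ to the $B_j$ with $M_{ij}$ red, and place the other $2t-1$ vertices into $A_i^+$ by absorption. This gives a red $H$ unless $|A_i^+|\le2t-2$. So the bound of Lemma~\ref{lem:sizes}(a) improves by one for both $A_1^+$ and $A_2^+$. Whatever $|W|$ is, we get $N\le9t-3$, a contradiction.

Let $s\ge1$. If $W$ contains a red edge, map $0,1$ to it. Assign $4,7,\dots,3t-2$ to the $B_j$ with $M_{ij}$ red, and place the other $n-t-1$ vertices into $A_i^+$ by absorption. Again the bounds on $|A_1^+|$ and $|A_2^+|$ each improve by one. A blue edge does the same for $B_1^+$ and $B_2^+$. So we save at least $2$ if $|W|\in\{2,3\}$, and $4$ if $|W|=4$. In all cases $N\le9t+5s-4$, a contradiction.
\end{proof}

\subsection{The additive term is eventually constant}
\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
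We have shown that the integer $R(H,H)-1-rn$ is bounded. Let $c$ be its limit superior over $n\equiv s\pmod r$. It suffices to find, for every large such $n$, a colouring of $K_{rn+c}$ with no monochromatic $H$. Such colourings exist for infinitely many $n$, and we apply the analysis of this section to them.

In type~II we move the fewer than $k$ vertices of $Z^+$ into $W$, and ignore $Z$ from now on. We have $|W|=O(1)$. Since $N=r^2t+O(1)$, Lemma~\ref{lem:sizes} implies
\begin{equation}\label{eq:exact}
|A_i^+|=(r-d_i)t+O(1),\quad|B_j^+|=(r-e_j)t+O(1),\quad|Z^+|=t+O(1)\text{ in type I}.
\end{equation}
In each part $X$ choose a subset $X_0$ to which every vertex of $W$ sends only one colour. For $X\ne Z$ we take $|X_0|\ge2^{-|W|}|X|$. For $X=Z$ we take a monochromatic clique with $|Z_0|\to\infty$.

Recolour as follows. Edges inside and between the sets $X^+$ get their prescribed colours, and edges inside $Z^+$ get the colour of $Z_0$. Each $w\in W$ is joined to all of $X^+$ in the colour it sends to $X_0$. Edges inside $W$ are unchanged. The new colouring is determined by $t$ and a bounded amount of data, including the $O(1)$ terms in~\eqref{eq:exact}. Pass to a subsequence on which these data are constant. They then define a colouring $F_t$ of $K_{r(rt+s)+c}$ for \emph{every} large $t$. We show that $F_t$ has no monochromatic $H$; by symmetry we consider red.

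Call a window of a red copy of $H$ in $F_t$ \emph{standard} if it consists either of $r-d_i$ vertices of some $A_i^+$ and one vertex of each $B_j^+$ with $M_{ij}$ red, or of one vertex from each of $r$ distinct sets among $B_1^+,\dots,B_b^+,Z^+$.

\begin{claim}\label{cl:standard}
If $F_t$ contains a red $H$, then it contains one in which all but $O(1)$ windows are standard.
\end{claim}
\begin{proof}
Choose a copy with as few vertices in $Z^+\cup\bigcup_iA_i^+$ as possible. Deleting the vertices of $W$, and one edge in the cycle case, cuts the underlying path or cycle into $O(1)$ segments. It suffices to consider one segment, with $\ell\ge5r$ vertices.

If it meets some $A_i^+$, put $X=A_i^+$ and $\mu=r-d_i$. Otherwise it lies in $Z^+\cup\bigcup_jB_j^+$. Then all its windows are standard, unless we have type~I and $Z^+$ is red, in which case put $X=Z^+$ and $\mu=1$. In both situations, using Lemma~\ref{lem:window} in $F_t-W$ for the first, every window of the segment has at least $\mu$ vertices in $X$, with equality just for standard windows. Moreover $X$ is a red clique, joined in red to all other vertices of the segment.

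Consider rerouting the segment. Keep its first and last $k$ vertices, take the next $k$ at each end from $X$, and in between repeat the pattern of a standard window. This uses $\mu\ell/r+O(1)$ vertices of $X$. No $B_j^+$ can run out, as each has to hold only an independent set of $H$. By minimality, the original segment therefore has at most $\mu\ell/r+O(1)$ vertices in $X$. Each of these lies in at most $r$ of its $\ell-k$ windows, so only $O(1)$ windows have more than $\mu$ of them.
\end{proof}

\begin{claim}\label{cl:up}
For large $t$, if $F_t$ contains a red $H$ on $rt+s$ vertices, then $F_{t+1}$ contains a red $H$ on $r(t+1)+s$ vertices.
\end{claim}
\begin{proof}
By Claim~\ref{cl:standard} we may take a copy with a standard window. Directly after this window insert $r$ new vertices, from the same sets in the same order. By~\eqref{eq:exact} these are available in $F_{t+1}$, and every window of the result is a red clique.
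\end{proof}

\begin{claim}\label{cl:free}
For large $t$ in our subsequence, $F_t$ contains no red $H$.
\end{claim}
\begin{proof}
Suppose it does, and take a copy as in Claim~\ref{cl:standard}. We apply Lemma~\ref{lem:dense} in the original colouring. Let $D_0$ consist of the vertices that the copy places in $W$, and those it places in $Z^+$ that lie in a non-standard window. Then $|D_0|=O(1)$. Leave the former where they are, and map the latter injectively into $Z_0$. This embeds $H[D_0]$ in red.

Assign every other vertex to the part $X$ such that the copy places it in $X^+$. If the copy has more than $|X|$ vertices in $X^+$, which is possible only for $X=A_i$ or $X=Z$, use absorption; rules~(1) and~(3) ensure that it applies.

An edge of the copy inside $Z^+$, or between $Z^+$ and $W$, lies in a non-standard window, so both its ends are in $D_0$. Hence all edges of $H-D_0$ have prescribed colour red. For the same reason, a vertex $y\notin D_0$ with a neighbour in $D_0$ is assigned to a part $X\ne Z$. All but $O(\delta t)$ vertices of $X_0$ are common red neighbours of the images of its neighbours in $D_0$. So Lemma~\ref{lem:dense} gives a red $H$ in the original colouring, a contradiction.
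\end{proof}

By Claims~\ref{cl:up} and~\ref{cl:free}, $F_t$ has no monochromatic $H$ for any large $t$. Hence $R(H,H)=rn+c+1$ for all large $n\equiv s\pmod r$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABHKP} P.~Allen, J.~B\"ottcher, H.~H\`an, Y.~Kohayakawa and Y.~Person, \emph{Blow-up lemmas for sparse graphs}, arXiv:1612.00622.
\bibitem{ABS} P.~Allen, G.~Brightwell and J.~Skokan, \emph{Ramsey-goodness---and otherwise}, Combinatorica \textbf{33} (2013), 125--160.
\bibitem{AMRS} P.~Allen, D.~Mergoni Cecchelli, B.~Roberts and J.~Skokan, \emph{The Ramsey numbers of squares of paths and cycles}, Electron. J. Combin. \textbf{31}(2) (2024), P2.11; arXiv:2212.14860.
\bibitem{AFKS} N.~Alon, E.~Fischer, M.~Krivelevich and M.~Szegedy, \emph{Efficient testing of large graphs}, Combinatorica \textbf{20} (2000), 451--476.
\bibitem{BPTW} J.~B\"ottcher, K.~P.~Pruessmann, A.~Taraz and A.~W\"urfl, \emph{Bandwidth, expansion, treewidth, separators and universality for bounded-degree graphs}, European J. Combin. \textbf{31} (2010), 1217--1227.
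\bibitem{Burr} S.~A.~Burr, \emph{Ramsey numbers involving graphs with long suspended paths}, J. London Math. Soc. (2) \textbf{24} (1981), 405--413.
\bibitem{CF} D.~Conlon and J.~Fox, \emph{Bounds for graph regularity and removal lemmas}, Geom. Funct. Anal. \textbf{22} (2012), 1191--1256.
\bibitem{FS} R.~J.~Faudree and R.~H.~Schelp, \emph{All Ramsey numbers for cycles in graphs}, Discrete Math. \textbf{8} (1974), 313--329.
\bibitem{GG} L.~Gerencs\'er and A.~Gy\'arf\'as, \emph{On Ramsey-type problems}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{10} (1967), 167--170.
\bibitem{HS} A.~Hajnal and E.~Szemer\'edi, \emph{Proof of a conjecture of P.~Erd\H{o}s}, Combinatorial Theory and its Applications II, North-Holland, 1970, 601--623.
\bibitem{Lee} C.~Lee, \emph{A transference principle for Ramsey numbers of bounded degree graphs}, arXiv:1504.06285.
\bibitem{LP} A.~Lo and V.~Pfenninger, \emph{The Ramsey number for $4$-uniform tight cycles}, arXiv:2111.05276.
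\bibitem{Luczak} T.~{\L}uczak, \emph{$R(C_n,C_n,C_n)\le(4+o(1))n$}, J. Combin. Theory Ser. B \textbf{75} (1999), 174--187.
\bibitem{MSST} G.~O.~Mota, G.~N.~S\'ark\"ozy, M.~Schacht and A.~Taraz, \emph{Ramsey numbers for bipartite graphs with small bandwidth}, arXiv:1602.05972.
\bibitem{Rosta} V.~Rosta, \emph{On a Ramsey-type problem of J.~A.~Bondy and P.~Erd\H{o}s. I, II}, J. Combin. Theory Ser. B \textbf{15} (1973), 94--120.
\bibitem{SS} N.~Sauer and J.~Spencer, \emph{Edge disjoint placement of graphs}, J. Combin. Theory Ser. B \textbf{25} (1978), 295--302.
\end{thebibliography}
\end{document}
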